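\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DF}{\mathcal{D}_{\mathcal F}}
\newcommand{\DL}{\mathcal{D}_{L,0}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\AF}{\operatorname{Aut}(\mathcal{F},\sigma)}
\newcommand{\aF}{\operatorname{\mathfrak{aut}}(\mathcal{F},\sigma)}

\title[Ellipticity and automorphism groups of foliations]
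{Transverse ellipticity and the automorphism group of a foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{58D05, 53C12, 22E65}

\begin{document}

\begin{abstract}
We determine the transverse geometries of first order for which the
automorphism group of a foliation of a closed manifold is always a Lie group.
They are the elliptic ones. For these, and for hypoelliptic structures of any
order, the group is a closed, embedded, strong ILH-Lie subgroup of the
diffeomorphism group. Every other geometry of first order is carried by a flow
on a torus whose automorphism group is not locally connected. We also exhibit a
geometry, defined by a differential equation, whose automorphism groups are
discrete on closed manifolds but need not be Lie groups for foliations.
\end{abstract}

\maketitle

\section{Introduction}

The group $\D$ of smooth diffeomorphisms of a closed manifold $M$ is a
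Fr\'echet Lie group \cite{Les}, and even a strong ILH-Lie group in the sense of
Omori \cite{Om}. A closed subgroup need not inherit either structure, so the
automorphism groups of geometric structures have to be examined one by one.
Volume forms and symplectic forms give infinite dimensional Lie groups
\cite{EM, Om}, whereas Poisson structures can give groups that are not locally
path-connected \cite{Mar}. By a theorem of Ochiai \cite{Och, Kob}, a
$G$-structure gives a finite dimensional Lie group if it is \emph{elliptic},
that is, if the Lie algebra of $G$ contains no matrix of rank one. Naruki
\cite{Nar} obtained a similar result for certain subelliptic structures.

Meersseman, Nicolau and Rib\'on \cite{MNR} took up the corresponding problem for
a foliation $\F$ with a transverse structure $\sigma$. They showed that the
automorphism group $\AF$ can fail to be a Lie group when no structure is
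imposed. They proved that it is a closed strong ILH-Lie subgroup of $\D$ when
$\sigma$ is a complex structure. When $\sigma$ is a Riemannian metric they
proved that it is a strong ILH-Lie group, without deciding whether it is a strong
ILH-Lie subgroup of $\D$. These are the closest earlier results that we know of.
The quotient of $\AF$ by the leaf preserving automorphisms has also been
studied, for instance in \cite{ZS} for complete Cartan foliations.

The two cases treated in \cite{MNR} are instances of a general problem described
in the introduction of that paper. Suppose that a kind of geometric structure
has Lie automorphism groups on closed manifolds. Does it also have Lie
automorphism groups as a transverse structure?

We answer this for all types of first order, which include $G$-structures with
$G$ closed and tensor fields. \emph{The group $\AF$ is a strong ILH-Lie subgroup
of $\D$ for all foliations of a given type if and only if the type is elliptic,
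and this happens if and only if its automorphism groups on closed manifolds are
finite dimensional Lie groups} (Theorem~\ref{dichotomy}). Neither integrability
nor completeness is assumed. In particular the theorem of Ebin and Marsden has
no analogue for transversely symplectic or transversely volume preserving
foliations. If a type is allowed to include a differential equation, the answer
to the general problem is negative (Theorem~\ref{affine}). The counterexamples
are given in part~\ref{neg}.

The positive result holds in greater generality. In part~\ref{closed} we
consider an arbitrary closed group of foliation preserving diffeomorphisms that
contains the leafwise isotopies. We give necessary and sufficient conditions for
it to be a strong ILH-Lie subgroup in which these isotopies have finite
codimension (Theorem~\ref{criterion}). In part~\ref{hypo} we verify these
conditions for hypoelliptic structures of any order, and whenever the linearized
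equation has finite dimensional kernel and closed image (Theorem~\ref{main}).
This covers almost complex and pseudo-Riemannian structures and all the rigid
structures of Gromov. It contains both positive theorems of \cite{MNR} and
settles the point left open there in the Riemannian case.

Several ideas are borrowed. The separation of an automorphism into a leafwise
and a transverse part, and the use of suspensions to get counterexamples, come
from \cite{MNR}. The iteration in Proposition~\ref{escape} is that of Bochner and
Montgomery \cite{BM}, and Proposition~\ref{graph} follows the classical proof of
the closed subgroup theorem of von Neumann and Cartan. We do not use Omori's
Frobenius theorem, so no elliptic complex is required. This is what allows
non-integrable structures and estimates with loss of derivatives.

\section{Groups of diffeomorphisms preserving a transverse structure}
\label{neg}

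All objects are of class $C^\infty$ unless otherwise stated. We fix a Riemannian
metric on the closed manifold $M$. We write $\X$ for the space of vector fields,
$\varphi^X_t$ for the flow of $X\in\X$, and $\|\cdot\|_k$ for $C^k$-norms. For
$k>\frac12\dim M+1$, the Sobolev completions of $\X$ and $\D$ are denoted by
$\X^k$ and $\D^k$. Subsets of $\X$ and $\D$ carry the $C^\infty$-topology.

\begin{definition}\label{ILH}
A subgroup $H$ of $\D$ is an \emph{embedded strong ILH-Lie subgroup} with Lie
algebra $\h$ if, for some integer $d$, there are
\begin{enumerate}[i)]
\item a splitting $\X=\h\oplus\mathfrak f$ whose projections are bounded in the
norm of $\X^k$ for every $k\geq d$;
\item an open ball $\tilde U\subset\X^d$ centered at $0$ and a map
$\zeta\colon\tilde U\to\D^d$, with $\zeta(0)=\id$ and $d_0\zeta=\id$, that maps
$\tilde U\cap\X^k$ diffeomorphically onto the open set
$\zeta(\tilde U)\cap\D^k$ for every $k\geq d$, and satisfies
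$\zeta(\tilde U\cap\h)=H\cap\zeta(\tilde U)$.
\end{enumerate}
\end{definition}

Since $\tilde U\cap\h$ is convex, such a group is a strong ILH-Lie subgroup in
the sense of \cite{Om} and \cite[\S2]{MNR}, the Sobolev chain being indexed by
$k\geq d$. Moreover its Lie group topology is the one induced by $\D$.

Let $\F$ be a foliation on $M$ of dimension $p\geq0$ and codimension $q\geq1$.
We denote by $\DF$ the group of diffeomorphisms preserving $\F$, and we put
$\X_L=\Gamma(T\F)$. The time one maps of time dependent vector fields tangent to
$\F$ form a normal subgroup $\DL$ of $\DF$.

A \emph{type of order $r\geq1$} is a manifold $Z$ with an action of the group of
$r$-jets at $0$ of local diffeomorphisms of $(\R^q,0)$. For $r=1$ this group is
$GL(q,\R)$, and $Z=GL(q,\R)/G$ is the type of $G$-structures. A \emph{structure}
of type $Z$ on an open set $O\subset\R^q$ is a map $\sigma\colon O\to Z$. Its
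pull-back by a local diffeomorphism $g$ is
$$
(g^*\sigma)(y)=(D^r_yg)^{-1}\cdot\sigma(g(y)),
$$
where $D^r_yg$ is the $r$-jet at $0$ of $y'\mapsto g(y+y')-g(y)$.

Suppose that $\F$ is defined by submersions
$\phi_i\colon U_i\to O_i\subset\R^q$, related locally by
$\phi_j=\gamma_{ji}\circ\phi_i$. A \emph{transverse structure} $\sigma$ is a
family of structures $\sigma_i$ on $O_i$ with $\gamma_{ji}^*\sigma_j=\sigma_i$.
An element $f\in\DF$ has local \emph{transverse parts} $\hat f_{ji}$, defined by
$\phi_j\circ f=\hat f_{ji}\circ\phi_i$, and it belongs to $\AF$ if
$\hat f_{ji}^*\sigma_j=\sigma_i$ for all of them. The group $\AF$ is closed in
$\D$. It contains $\DL$, because the transverse parts of an element of $\DL$ are
compositions of the maps $\gamma_{ji}$. We denote by $\aF$ the set of vector
fields whose flows lie in $\AF$.

We call a subgroup $H$ of $\D$ \emph{wild} if some open subset of $H$ has
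uncountably many connected components. In a second countable, locally connected
space, every open set has countably many components. So a wild group has no
second countable, locally connected topology for which the inclusion in $\D$ is
continuous. In particular it is not locally connected, and it is not a Lie group
for the induced topology, nor for any finer second countable one.

The negative results are the following two theorems.

\begin{theorem}\label{rankone}
Let $Z$ be a type of order one, and suppose that the isotropy Lie algebra of
some $z\in Z$ contains a matrix of rank one. Then, for every $p\geq1$, the torus
$T^{p+q}$ carries a $p$-dimensional foliation $\F$ with a transverse structure
$\sigma$ of type $Z$, constant in suitable charts, such that $\AF$ is wild.
\end{theorem}

An \emph{affine pair} on a $3$-manifold is a pair of pointwise independent
vector fields $X,Y$ with $[X,Y]=Y$. On a closed manifold this amounts to a
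locally free action of the orientation preserving affine group of the line.
Compact quotients of $SL(2,\R)$ and of $\mathrm{Sol}$ carry such pairs.

\begin{theorem}\label{affine}
Every affine pair on a closed $3$-manifold has a discrete automorphism group.
However, there is a foliation of codimension three on a closed $5$-manifold with
a transverse affine pair whose automorphism group is wild.
\end{theorem}

The rest of this section contains the proofs. For $h\in\D(T^q)$, let $C(h)$ be
the group of diffeomorphisms that commute with $h$ and are homotopic to the
identity. Let $M_h$ be the quotient of $\R\times T^q$ by
$(t,x)\mapsto(t+1,h(x))$, and let $\F_h$ be its foliation by the images of the
lines $\R\times\{x\}$. Let $\Sigma$ be a closed connected manifold, possibly a
point. For $g\in C(h)$, the formula $(s,t,x)\mapsto(s,t,g(x))$ defines a
diffeomorphism $g^\sharp$ of $\Sigma\times M_h$.

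\begin{lemma}\label{suspension}
Let $\tau\colon C(h)\to\R/\Z$ be a continuous homomorphism whose image contains
no interval, and let $K\subset C(h)$ be a subgroup such that $\tau(K)$ is
uncountable. Let $H$ be a group of diffeomorphisms of $\Sigma\times M_h$ that
preserves the foliation with tangent bundle $T\Sigma\oplus T\F_h$ and contains
$g^\sharp$ for all $g\in K$. Then $H$ is wild.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be a small open neighborhood of the identity in $H$. Each
$f\in\mathcal W$ has a unique lift to $\Sigma\times\R\times T^q$ that is close
to the identity. This lift commutes with the deck transformations and permutes
the leaves $\Sigma\times\R\times\{x\}$. It therefore induces an element
$\hat f\in C(h)$, which depends continuously on $f$ and equals $g$ if
$f=g^\sharp$. The function $f\mapsto\tau(\hat f)$ is constant on each connected
component of $\mathcal W$.

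As $K$ is second countable, it is covered by countably many translates of the
open set $\{g\in K\mid g^\sharp\in\mathcal W\}$. Hence $\tau$ takes uncountably
many values on this set, and $\mathcal W$ has uncountably many components.
\end{proof}

Let $E_{ij}$ denote the elementary matrices.

\begin{lemma}\label{examples}
Let $R=E_{11}$, or let $q\geq2$ and $R=E_{21}$. There are $h\in\D(T^q)$, isotopic
to the identity, and a continuous homomorphism $\tau\colon C(h)\to\R/\Z$ whose
image contains no interval, such that the group
$$
K=\{g\in C(h)\mid D_xg\in\exp(\R R)\text{ for all }x\}
$$
contains $h$ and $\tau(K)$ is uncountable.
\end{lemma}

\begin{proof}
We write $x=(x_1,x')$ with $x'=(x_2,\dots,x_q)$. Once an irrational number
$\alpha$ is given, we choose $\beta=(\beta_2,\dots,\beta_q)$ so that
$1,\alpha,\beta_2,\dots,\beta_q$ are rationally independent.

\smallskip
\emph{The case $R=E_{11}$.} There is an orientation preserving diffeomorphism
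$h_0$ of the circle, with irrational rotation number $\alpha$, which is not
smoothly conjugate to a rotation and whose centralizer in $\D(S^1)$ is
uncountable. This is deduced in \cite[\S2]{MNR} from results of Herman and
Yoccoz \cite{Yoc}. Put $h(x)=(h_0(x_1),x'+\beta)$.

By Denjoy's theorem, a homeomorphism acting on the first coordinate conjugates
$h$ to the minimal translation by $(\alpha,\beta)$. A homeomorphism $f$ that
commutes with a minimal translation is a translation, since $f(x)-x$ is
continuous and invariant. Hence the elements of $C(h)$ are the maps
$(g(x_1),x'+b)$ with $g\in C(h_0)$, and the rotation number $\tau$ of $g$ is a
continuous homomorphism that determines $g$. All these maps lie in $K$, so
$\tau(K)$ is uncountable.

No value of $\tau$ is Diophantine. Otherwise $g$ would be smoothly conjugate to
an irrational rotation \cite{Yoc0}, and the conjugacy would linearize $h_0$.
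Thus the image of $\tau$ contains no interval.

\smallskip
\emph{The case $R=E_{21}$.} We use a skew product of the kind introduced by Anzai
\cite{Anz}. Write $e(t)=e^{2\pi it}$ and $n_j=2^{j!}$ for $j\geq1$, and set
$$
\Lambda=\{a\in\R/\Z\mid |e(n_ja)-1|=O(n_j^{-k})\text{ for every }k\}.
$$
If $a=\sum\epsilon_j/n_j$ with $\epsilon_j\in\{0,1\}$, then
$|e(n_ja)-1|\leq4\pi n_j/n_{j+1}=4\pi n_j^{-j}$. So $\Lambda$ is uncountable and
contains the irrational number $\alpha=\sum1/n_j$. It contains no nonzero class
of the form $m/3^s$, hence no interval. The function
$$
\theta(t)=\sum_j|e(n_j\alpha)-1|\cos(2\pi n_jt)
$$
is smooth and has mean zero. The equation
\begin{equation}\label{cohom}
\psi(t+\alpha)-\psi(t)=\theta(t+a)-\theta(t)
\end{equation}
determines the Fourier coefficients $\hat\psi(n)$ for $n\neq0$. They vanish
except at $n=\pm n_j$, where their modulus is $\frac12|e(n_ja)-1|$. Hence
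\eqref{cohom} has a smooth periodic solution if and only if $a\in\Lambda$. We put
$$
h(x)=(x_1+\alpha,\;x_2+\theta(x_1)+\beta_2,\;x_3+\beta_3,\dots,x_q+\beta_q).
$$

We claim that every smooth $h$-invariant function $u$ is constant. Expand
$u=\sum_{m\in\Z^{q-1}}u_m(x_1)e(m\cdot x')$. Then
$$
u_m(t+\alpha)\,e(m_2\theta(t)+m\cdot\beta)=u_m(t),
$$
so $u_0$ and all the $|u_m|$ are constant. If $u_m\neq0$, write
$u_m(t)=c\,e(kt+\lambda(t))$ with $k\in\Z$ and $\lambda$ real and periodic. The
function $k\alpha+\lambda(t+\alpha)-\lambda(t)+m_2\theta(t)+m\cdot\beta$ is then
a constant integer. Its mean is $k\alpha+m\cdot\beta$, so $m=0$. This proves the
claim.

An element of $C(h)$ has the form $f(x)=x+w(x)$ with $w\colon T^q\to\R^q$. The
first two coordinates of the relation $fh=hf$ give, modulo $\Z$,
$$
w_1\circ h-w_1=0,\qquad w_2\circ h-w_2=\theta(x_1+w_1)-\theta(x_1).
$$
Since $h$ preserves Lebesgue measure, integration shows that the first equation
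holds in $\R$. So $w_1$ is a constant $a$, and then the second equation holds in
$\R$ for the same reason. Averaging it over $x'$ gives a smooth solution of
\eqref{cohom}. Thus $\tau(f)=a$ defines a continuous homomorphism with values in
$\Lambda$. Conversely, if $a\in\Lambda$ and $\psi$ solves \eqref{cohom}, the map
$(x_1+a,x_2+\psi(x_1),x_3,\dots,x_q)$ belongs to $K$. Hence $\tau(K)=\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rankone}]
A matrix of rank one is conjugate to a nonzero multiple of $R=E_{11}$ or of
$R=E_{21}$. After moving $z$ in its orbit, we may assume that $\exp(\R R)$ fixes
$z$. Take $h$, $\tau$ and $K$ from Lemma~\ref{examples}. The constant structure
$z$ on $T^q$ is invariant under $K$, and in particular under $h$. It therefore
defines a transverse structure $\sigma$ for the foliation $\F$ with tangent bundle
$T\Sigma\oplus T\F_h$, where $\Sigma=T^{p-1}$. Moreover $g^\sharp\in\AF$ for all
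$g\in K$. Since $\Sigma\times M_h\cong T^{p+q}$, Lemma~\ref{suspension} gives the
result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{affine}]
Asaoka proved that, for every affine pair on a closed $3$-manifold, the flow
$\varphi_t$ of $X$ is Anosov (\cite{As1}, see also \cite[\S3.1]{As2}; in the
non-orientable case one passes to the orientation cover). Anosov flows are
expansive \cite{Bow}: for each $\epsilon>0$ there is $\delta>0$ such that, if
$d(\varphi_t(x),\varphi_t(y))<\delta$ for all $t\in\R$, then $y=\varphi_s(x)$
with $|s|<\epsilon$.

An automorphism $f$ commutes with $\varphi_t$. If it is close to the identity, we
get $f(x)=\varphi_{s(x)}(x)$ for a small function $s$, which is smooth as one sees
in flow boxes. From $[X,Y]=Y$ we obtain
$$
Df(Y)=e^{-s}\,Y\circ f+(Ys)\,X\circ f .
$$
Since $f$ preserves $Y$, we have $s=0$. This proves the first assertion.

Now let $\Sigma$ be a compact quotient of $\mathrm{Sol}$, with its frame $X,Y,Y'$
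satisfying
$$
[X,Y]=Y,\qquad[X,Y']=-Y',\qquad[Y,Y']=0.
$$
(The flow of $Y'$ is the example studied by Carri\`ere \cite{Car}.) Take $h$,
$\tau$ and $K$ from Lemma~\ref{examples} with $q=1$. Let $\F$ be the foliation of
$\Sigma\times M_h$ with tangent bundle $\R Y'\oplus T\F_h$. The fields $X$ and
$Y$ preserve $\F$ and project to a transverse affine pair $\sigma$. The group
$\AF$ contains $g^\sharp$ for all $g\in K$, and it preserves
$T\F\oplus\R X\oplus\R Y=T\Sigma\oplus T\F_h$. It is wild by
Lemma~\ref{suspension}.
\end{proof}

\section{Closed groups of foliation preserving diffeomorphisms}
\label{closed}

In this section $H$ is any closed subgroup of $\D$ with $\DL\subset H\subset\DF$.
We set
$$
\h=\{X\in\X\mid\varphi^X_t\in H\text{ for all }t\in\R\}.
$$

We begin with a chart of $\D$ adapted to $\F$. Let $N=T\F^\perp$, and let
$\pi_L$ and $\pi_N$ be the projections of $\X=\X_L\oplus\Gamma(N)$. Let $\exp$ be
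the exponential map of $M$ and $\exp^\F$ that of the leaves, and choose a
connection on the bundle $T\F$. For $a\in N_x$ and $b\in T_x\F$, put
$$
E_x(a+b)=\exp^\F_{\exp_xa}(b'),
$$
where $b'$ is the parallel transport of $b$ along $t\mapsto\exp_x(ta)$,
$0\leq t\leq1$. Then $E_x(0)=x$ and $d_0E_x=\id$. So there is $\delta>0$ such that
every $E_x$ embeds $B_x=\{a+b\mid|a|,|b|<\delta\}$ in $M$. The discs on which $a$
is constant are mapped into leaves. Hence the formula $\nu_x(E_x(a+b))=a$ gives a
submersion $\nu_x\colon E_x(B_x)\to N_x$ that defines $\F$ on this open set.

For $X\in\X$ let $\xi(X)$ be the map $x\mapsto E_x(X(x))$. On a set
$$
\mathcal O=\{u+v\mid u\in\X_L,\ v\in\Gamma(N),\ \|u\|_1,\|v\|_1<\delta'\}
$$
with $\delta'$ small, $\xi$ is a chart of $\D$ onto a $C^1$-neighborhood of the
identity. As for any local addition, the same formula gives a chart of each
$\D^k$. For $f\in\xi(\mathcal O)$ we put $\Phi(f)=\pi_N\xi^{-1}(f)$, that is,
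$\Phi(f)(x)=\nu_x(f(x))$. The \emph{slice} of $H$ is
$$
S=\{v\in\mathcal O\cap\Gamma(N)\mid\xi(v)\in H\}.
$$
For $u+v\in\mathcal O$, the isotopy $\xi(tu+v)\circ\xi(v)^{-1}$ moves points along
the leaves, so it lies in $\DL$. Consequently
\begin{equation}\label{slice}
\xi(u+v)\in H\iff v\in S .
\end{equation}

\begin{remark}\label{transverse}
The slice records the transverse parts of the elements of $H$. Indeed, if $v\in S$
is small, the transverse part of $\xi(v)$ in a chart satisfies
$\hat f(\phi_i(x))=\phi_i(\exp_xv(x))$, and $\phi_i\circ\exp_x$ is invertible near
$0\in N_x$. So a sequence in $S$ that tends to $0$ uniformly does so in $C^k$ if
and only if the transverse parts tend to the identity in $C^k$ on compact sets.
\end{remark}

\begin{theorem}\label{criterion}
The following conditions are equivalent.
\begin{enumerate}[\ \ a)]
\item $H$ is an embedded strong ILH-Lie subgroup of $\D$ whose Lie algebra
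contains $\X_L$ with finite codimension.
\item The point $0$ has a compact neighborhood in $S$.
\item For some $r$, every sequence in $S$ that tends to $0$ in $C^r$ tends to $0$
in $C^\infty$.
\item For every $k$ there are a constant $C_k$ and a neighborhood of $0$ in $S$ on
which $\|v\|_k\leq C_k\|v\|_0$.
\end{enumerate}
If they hold, the Lie algebra of $H$ is $\h$, and the cosets of $\DL$ are the
leaves of a Lie foliation of $H$, modeled on the simply connected Lie group $G$
with Lie algebra $\h/\X_L$.
\end{theorem}

The last assertion means that the foliation is defined by local submersions to $G$
which differ locally by left translations. The neighborhood in d) is taken in the
$C^\infty$-topology and may depend on $k$. This will be essential in
part~\ref{hypo}.

The proof has four steps.
\begin{enumerate}[1)]
\item We linearize the group law on $S$ and deduce that c) implies d).
\item We show that $\h$ contains all the limit directions of $H$ at the identity.
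\item Assuming d), we prove that $S$ is a graph over a finite dimensional space
near $0$.
\item We straighten this graph and obtain the remaining assertions.
\end{enumerate}

\begin{lemma}\label{product}
For $v,w\in\Gamma(N)$ small enough in $C^1$, put
$w*v=\Phi(\xi(w)\circ\xi(v))$.
\begin{enumerate}[i)]
\item One has $w*v=w+A(w,v)v$, where $A(w,v)$ is a section of
$\operatorname{End}N$ with $\|A(w,v)-I\|_0\leq C\|w\|_1$. Moreover $\|A(w,v)\|_k$
is bounded when $\|w\|_{k+1}$ and $\|v\|_k$ are bounded.
\item If $v,w\in S$, then $w*v\in S$. The section
$u=\Phi(\xi(w)^{-1}\circ\xi(v))$ also belongs to $S$, and $w*u=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $a\in N_x$, let $F_w(x,a)=\nu_x(\xi(w)(\exp_xa))$. Then
$$
F_w(x,0)=w(x),\qquad F_w(x,v(x))=(w*v)(x),\qquad F_0(x,a)=a.
$$
So we can take $A(w,v)(x)=\int_0^1\partial_aF_w(x,tv(x))\,dt$. The derivative
$\partial_aF_w(x,a)$ is a smooth function of $(x,a)$ and of the $1$-jet of $w$ at
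$\exp_xa$, and it is the identity when this jet vanishes. This gives i).

In ii), both sections belong to $S$ by \eqref{slice}. Write
$\xi(w)^{-1}\circ\xi(v)=\xi(u'+u)$ with $u'\in\X_L$. Since $\xi(w)$ preserves
$\F$, the path $t\mapsto\xi(w)\big(E_x(tu'(x)+u(x))\big)$ is tangent to $\F$, and
it stays in $E_x(B_x)$. Hence $\nu_x$ has the same value at its two ends, which
means that $(w*u)(x)=v(x)$.
\end{proof}

\begin{proposition}\label{escape}
Condition c) implies condition d).
\end{proposition}

\begin{proof}
We may assume $r\geq1$. Fix $k>r$. By c) there is $\epsilon>0$ such that
$K=\{w\in S\mid\|w\|_r\leq\epsilon\}$ is bounded in $C^{k+1}$. We take $\epsilon$
so small that Lemma~\ref{product} applies to all $v,w\in K$ and gives
$\|A(w,v)-I\|_0\leq\frac12$. The sections $A(w,v)$ are then bounded in $C^k$.

Let $v\in K$ be nonzero. Define $v_0=0$, and $v_{j+1}=v_j*v$ as long as $v_j\in K$.
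If $v_0,\dots,v_{m-1}\in K$, then $v_m\in S$ and
$$
v_m=m\,\bar A_mv,\qquad\text{where}\quad
\bar A_m=\frac1m\sum_{j=0}^{m-1}A(v_j,v).
$$
We have $\|\bar A_m-I\|_0\leq\frac12$. It follows that $\bar A_m$ and
$\bar A_m^{-1}$ are bounded in $C^k$ independently of $v$ and $m$, and that
$$
\tfrac12m\|v\|_0\leq\|v_m\|_0\leq\tfrac32m\|v\|_0 .
$$
In particular there is a first $m$ with $v_m\notin K$. For this $m$ we have
$\|v_m\|_r>\epsilon$, while $v_m=v_{m-1}+A(v_{m-1},v)v$ is bounded in $C^k$. The
interpolation inequality
$\|v_m\|_r\leq C\|v_m\|_0^{1-r/k}\|v_m\|_k^{r/k}$ then bounds $\|v_m\|_0$ from
below. Therefore, with constants independent of $v$,
$$
m\|v\|_k=\|\bar A_m^{-1}v_m\|_k\leq C'\leq C''\|v_m\|_0
\leq\tfrac32C''m\|v\|_0 .
$$
Dividing by $m$ gives d).
\end{proof}

The next lemma is a known consequence of the convergence of Euler's method
(compare \cite[Appendix~B]{BGH}). We include its proof.

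\begin{lemma}\label{euler}
Let $X_n\in\mathcal O$ satisfy $\xi(X_n)\in H$, and suppose that $X_n/t_n\to X$ in
$\X$, where $t_n>0$ and $t_n\to0$. Then $X\in\h$. Moreover $\h$ is a closed Lie
subalgebra of $\X$, and $\X_L$ is an ideal of $\h$.
\end{lemma}

\begin{proof}
Put $f_n=\xi(X_n)$ and fix $k\geq1$ and $t>0$. In local coordinates,
$f_n-\varphi^X_{t_n}=o(t_n)$ in $C^k$. Hence the lifts of $f_n$ and
$\varphi^X_{t_n}$ to the bundle of frames of order $k$ are at distance $o(t_n)$,
uniformly on compact sets. The lift of $\varphi^X$ is a smooth complete flow.

Take a compact set of frames and a compact neighborhood of its trajectories for
times in $[0,t]$. Let $e_j$ be the largest distance between the images of one of
these frames under $f_n^j$ and under $\varphi^X_{jt_n}$. As long as the iterates
remain in the neighborhood, we have $e_{j+1}\leq(1+Ct_n)e_j+o(t_n)$. By induction
they do remain there for $j\leq m_n=\lfloor t/t_n\rfloor$ if $n$ is large, and
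$e_{m_n}\to0$. Thus $f_n^{m_n}\to\varphi^X_t$ in $C^k$ for every $k$. Since $H$ is
a closed group, $X\in\h$.

It follows that $\h$ contains the initial velocity of every smooth curve in $H$
starting at the identity. The curve $\varphi^X_t\circ\varphi^Y_t$ shows that $\h$
is a vector space. It is closed because flows depend continuously on the vector
field. If $X,Y\in\h$, then $(\varphi^X_t)^*Y\in\h$, and differentiation gives
$[X,Y]\in\h$. The last assertion follows from $\DL\subset H\subset\DF$.
\end{proof}

We therefore have $\h=\X_L\oplus V$, where $V=\h\cap\Gamma(N)$.

\begin{proposition}\label{graph}
Assume d). Then $V$ has finite dimension. Let $P\colon\X\to V$ be the
$L^2$-orthogonal projection. There are an open ball $B\subset V$ centered at $0$, a
neighborhood $W$ of $0$ in $\Gamma(N)$ and a smooth map $s\colon B\to\Gamma(N)$
such that
$$
s(0)=0,\quad d_0s(X)=X,\quad P\circ s=\id,\quad S\cap W\cap P^{-1}(B)=s(B).
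$$
\end{proposition}

\begin{proof}
For small $X\in V$ put $\psi(X)=\Phi(\varphi^X_1)$, which belongs to $S$ by
\eqref{slice}. For every $X\in V$ we have $\psi(tX)/t\to X$ in $C^\infty$ as
$t\to0$. So d) gives $\|X\|_1\leq C_1\|X\|_0$ on $V$. By Ascoli's theorem the unit
ball of $(V,\|\cdot\|_0)$ is precompact, and $V$ has finite dimension. Note that
$P$ is continuous for the norm $\|\cdot\|_0$ and vanishes on $\X_L$.

We claim that $P$ is injective on $S\cap W$ for some neighborhood $W$ of $0$.
Otherwise there are $v_n\neq w_n$ in $S$, both tending to $0$, with $Pv_n=Pw_n$.
Lemma~\ref{product} provides $u_n\in S$, tending to $0$, such that
$$
v_n-w_n=A(w_n,u_n)u_n .
$$
Then $t_n=\|u_n\|_0$ is positive, and by d) the sequence $u_n/t_n$ is bounded in
every $C^k$. After passing to a subsequence, it converges in $C^\infty$ to some
$X\in\Gamma(N)$ with $\|X\|_0=1$. By Lemma~\ref{euler}, $X\in V$. Since
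$A(w_n,u_n)\to I$ uniformly, $(v_n-w_n)/t_n$ converges uniformly to $X$. Applying
$P$ we get $X=PX=0$, a contradiction.

The map $\psi$ is smooth near $0\in V$, and $P\circ\psi$ has derivative $\id$ at
$0$. We define $s=\psi\circ(P\circ\psi)^{-1}$ on a ball $B$ so small that
$s(B)\subset W$. If $v\in S\cap W$ and $Pv\in B$, then $v$ and $s(Pv)$ are points
of $S\cap W$ with the same projection, so they are equal.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{criterion}]
\emph{d) implies a) and b).} The image under $s$ of a smaller closed ball is a
compact neighborhood of $0$ in $S$, which gives b).

For a), put $\mathfrak f=\Gamma(N)\cap\ker P$. Then $\X=\h\oplus\mathfrak f$, and
the projection onto $\h$ is $\pi_L+P$, which is bounded on every $\X^k$. The map
$\chi(Y)=s(Y)-Y$ is smooth from $B$ to $\mathfrak f$ and vanishes to second order at
$0$. For every $k$, the map
$$
\Theta(X)=X+\chi(PX)
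$$
is a diffeomorphism of $\{X\in\X^k\mid PX\in B\}$ onto itself, with inverse
$X\mapsto X-\chi(PX)$. Choose $d$ large and then a small ball $\tilde U\subset\X^d$,
so that $P(\tilde U)\subset B$, the set $\Theta(\tilde U)$ lies in the domain of the
chart $\xi$, and $\pi_N\Theta(\tilde U\cap\X)\subset W$. Put $\zeta=\xi\circ\Theta$.
This is a chart at every Sobolev level, and $d_0\zeta=\id$.

Let $X=u+v\in\tilde U\cap\X$, with $u\in\X_L$ and $v\in\Gamma(N)$. By \eqref{slice}
and Proposition~\ref{graph},
$$
\zeta(X)\in H\iff v+\chi(Pv)\in S\iff v+\chi(Pv)=s(Pv)\iff v=Pv .
$$
The last condition says that $X\in\h$. This proves a), with Lie algebra $\h$.

\smallskip
\emph{b) implies c).} A compact neighborhood of $0$ in $S$ contains
$\{v\in S\mid\|v\|_r<\epsilon\}$ for some $r$ and $\epsilon$. A sequence in $S$
tending to $0$ in $C^r$ eventually lies in this compact set, and its only possible
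cluster point is $0$.

\smallskip
\emph{a) implies d).} Let $\h'$ be the Lie algebra and $\zeta$ the chart given by a).
Denote the norm of $\X^k$ by $|\cdot|_k$, where $k\geq d$. Let $v_n\to0$ in $S$. For
large $n$ we have $\xi(v_n)=\zeta(X_n)$, with $X_n\in\h'$ and $X_n\to0$. The change
of charts $\xi^{-1}\circ\zeta$ is tangent to the identity in $\X^k$, so
$|v_n-X_n|_k=o(|v_n|_k)$. Applying $\pi_N$ gives
$$
|v_n-\pi_NX_n|_k=o(|v_n|_k).
$$
The space $\pi_N\h'$ has finite dimension, so $|\cdot|_k$ and $\|\cdot\|_0$ are
equivalent on it. Hence $|v_n|_k\leq C\|v_n\|_0+o(|v_n|_k)$. As the sequence is
arbitrary, d) follows from the Sobolev embedding theorem.

\smallskip
Together with Proposition~\ref{escape}, this proves that the four conditions are
equivalent.

It remains to construct the Lie foliation. Let $\omega$ be the left Maurer--Cartan
form of $H$ followed by the projection of its Lie algebra onto the quotient by the
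ideal $\X_L$. It satisfies the Maurer--Cartan equation. It is therefore locally the
pull-back of the Maurer--Cartan form of $G$ by a smooth map, which is unique up to a
left translation \cite[40.2]{KM}.

Since $H$ preserves $\F$, the kernel of $\omega$ at $f$ consists of the vector fields
along $f$ that are tangent to $\F$. For $u\in\X_L$ and $v\in V$ we have
$\zeta(u+v)=\xi(u+s(v))$, so in this chart the kernel is the constant distribution
$\X_L$. Thus the local primitives of $\omega$ are the projection onto $V$ followed by
a local diffeomorphism to $G$. By left invariance they are submersions everywhere. A
smooth path in $H$ is tangent to $\ker\omega$ if and only if it moves points along
the leaves of $\F$. Hence the leaves of $\ker\omega$ are the cosets of $\DL$.
\end{proof}

\section{The automorphism group of a transversely hypoelliptic foliation}
\label{hypo}

We return to a transverse structure $\sigma$ of type $Z$ and order $r$, and we regard
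$Z$ as a submanifold of some $\R^m$. The Lie derivative
$$
L_{\sigma_i}X=\frac{d}{dt}\Big|_{t=0}(\varphi^X_t)^*\sigma_i
$$
is a linear differential operator of order at most $r$, from vector fields on $O_i$
to functions with values in $\R^m$. For a covector $\eta$ and a vector $w$, let
$\eta^r\otimes w$ be the $r$-jet at $0$ of the vector field $y\mapsto\eta(y)^rw$. Up
to a nonzero constant, the symbol of order $r$ of $L_{\sigma_i}$ at $(y,\eta)$ is
$$
w\longmapsto(\eta^r\otimes w)\cdot\sigma_i(y),
$$
where the dot denotes the infinitesimal action on $Z$.

\begin{definition}
The structure $\sigma$ is \emph{elliptic} if this symbol is injective for all $i$,
all $y$ and all $\eta\neq0$. It is \emph{hypoelliptic} if every continuous vector
field $X$ on an open subset of some $O_i$, for which the distribution
$L_{\sigma_i}X$ is smooth, is itself smooth.
\end{definition}

An elliptic structure is hypoelliptic, because $L_{\sigma_i}^*L_{\sigma_i}$ is then
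an elliptic operator. For $r=1$, ellipticity means that the isotropy algebras of the
values of $\sigma$ contain no matrix of rank one.

We also need a global operator. Take finitely many foliated charts $U_i$ with
coordinates $(x,y)\in\R^p\times\R^q$, where $y=\phi_i$. In each of them take closed
cubes $Q_i\subset\operatorname{int}Q_i'$, in such a way that the $Q_i$ cover $M$. For
$v\in\Gamma(N)$, let $v_i\colon U_i\to\R^q$ be its $y$-component. The
\emph{linearized equation} of $(\F,\sigma)$ is the operator
$$
L\colon\Gamma(N)\to\prod_iC^\infty(Q_i',\R^{pq+m}),\qquad
Lv=\big(\partial_xv_i,\;L_{\sigma_i}(v_i(x,\cdot))\big)_i .
$$

\begin{theorem}\label{main}
Let $\F$ be a foliation of a closed manifold with a transverse structure $\sigma$ of
any order. Assume that $\sigma$ is hypoelliptic, or that $L$ has finite dimensional
kernel and closed image. Then $\AF$ is a closed, embedded, strong ILH-Lie subgroup of
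$\D$ with Lie algebra $\aF$. The quotient $\aF/\X_L$ has finite dimension, and the
cosets of $\DL$ form a Lie foliation of $\AF$, modeled on the simply connected Lie
group with this Lie algebra.
\end{theorem}

We first show that both hypotheses lead to the same linear estimate.

\begin{lemma}\label{linear}
Under either hypothesis, for every $k$ there are $l$ and $C$ such that
\begin{equation}\label{estimate}
\|v\|_k\leq C\big(\|Lv\|_l+\|v\|_0\big)\qquad\text{for all }v\in\Gamma(N).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\sigma$ is hypoelliptic. Let $O$ be the interior of $\phi_i(Q_i')$. The
continuous vector fields $X$ on $O$ with $L_{\sigma_i}X$ smooth form a Fr\'echet
space, for the seminorms $\|X\|_{C^0(K)}+\|L_{\sigma_i}X\|_{C^l(K)}$ with $K\subset O$
compact and $l\geq0$. The inclusion of $C^\infty(O,\R^q)$ in this space is continuous
and bijective, so it is an isomorphism. Hence the $C^k$-norm of $X$ on $\phi_i(Q_i)$
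is bounded by a multiple of one of these seminorms.

We apply this to $X=v_i(x,\cdot)$ for each fixed $x$. It bounds the derivatives
$\partial_y^\alpha v_i$ with $|\alpha|\leq k$ on $Q_i$ by the right hand side of
\eqref{estimate}. Every other derivative of $v_i$ of order at most $k$ is a
derivative of $\partial_xv_i$, so it is bounded by $\|Lv\|_k$.

Suppose now that $L$ has finite dimensional kernel and closed image, and let $P_0$ be
the $L^2$-orthogonal projection onto the kernel. By the open mapping theorem, $L$ is
an isomorphism from $\ker P_0$ onto its image. So $\|v-P_0v\|_k\leq C\|Lv\|_l$ for
some $l$. Finally $\|P_0v\|_k\leq C\|v\|_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We check condition d) of Theorem~\ref{criterion} for $H=\AF$. If $v\in\Gamma(N)$ is
small in $C^1$, the map $f_i=\phi_i\circ\xi(v)$ is defined near $Q_i'$, and
$f_i(x,\cdot)$ is a local diffeomorphism for each $x$. We put
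$$
\mathcal P(v)=\big(\partial_xf_i,\;f_i(x,\cdot)^*\sigma_i-\sigma_i\big)_i .
$$
Then $\mathcal P(v)=0$ for all small $v\in S$.

At each point of $Q_i'$, the value of $\mathcal P(v)$ is a smooth function of the
point and of the jet $j^rv_i$, and it vanishes when the jet does. Since
$f_i=y+v_i+O(|v_i|^2)$, the linear part of $\mathcal P$ is $L$. Taylor's formula gives
$$
\mathcal P(v)-Lv=\big(R_i(j^rv_i)(j^rv_i,j^rv_i)\big)_i ,
$$
where $R_i(j^rv_i)$ is a bilinear map depending smoothly on the point and on the jet.

Fix $k\geq r$, and take $l$ from Lemma~\ref{linear}. When $\|v\|_{l+r}$ is small, the
coefficients of $R_i(j^rv_i)$ are bounded in $C^l$. We use the product inequality
$\|ab\|_l\leq C(\|a\|_0\|b\|_l+\|a\|_l\|b\|_0)$ (see \cite[II.2.2]{Ham}). For $v\in S$
with $\|v\|_{l+r}$ small, it gives
$$
\|Lv\|_l=\|\mathcal P(v)-Lv\|_l\leq C\|v\|_r\|v\|_{l+r}.
$$
Inserting this in \eqref{estimate} and using $k\geq r$, we obtain
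$$
\|v\|_k\leq C'\|v\|_{l+r}\,\|v\|_k+C'\|v\|_0 .
$$
On the neighborhood of $0$ in $S$ where moreover $C'\|v\|_{l+r}\leq\frac12$, we
conclude that $\|v\|_k\leq2C'\|v\|_0$. This is condition d).
\end{proof}

\begin{remarks}
\begin{enumerate}[a)]
\item Almost complex structures and pseudo-Riemannian metrics are elliptic, because
the matrices in their isotropy algebras have even rank. So Theorem~\ref{main}
contains the results of \cite{MNR} on transversely holomorphic and Riemannian
foliations. In the Riemannian case it shows that the group is a strong ILH-Lie
subgroup of $\D$.

\item Structures that are rigid in the sense of Gromov \cite{Gro} are elliptic.
Indeed, suppose that $(\eta^r\otimes w)\cdot\sigma_i(y_0)=0$ with $\eta,w\neq0$. For
each $k\geq r$, the map $y\mapsto y+\eta(y-y_0)^{k+1}w$ has trivial $k$-jet and
nontrivial $(k+1)$-jet at $y_0$, and it preserves $\sigma_i$ there up to order
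$k+1-r$. Rigidity excludes this. So the theorem applies to transverse affine and
projective connections, and to conformal structures of any signature if $q\geq3$.

\item A bracket generating family of vector fields $Y_j$ is a hypoelliptic structure,
and it is not elliptic if the $Y_j$ do not span. In fact, if all $[X,Y_j]$ are
smooth, the Jacobi identity shows that $[X,Y]$ is smooth for $Y$ in a local frame.
The first derivatives of $X$ are then smooth affine functions of $X$, and $X$ is
smooth.

\item The conclusion of Theorem~\ref{main} also holds for transverse Levi
nondegenerate CR structures of hypersurface type. By \cite{CM}, their local
automorphisms lift, through their jets of a fixed order, to maps preserving an
absolute parallelism. For such maps, uniform convergence implies
$C^\infty$-convergence on compact sets. Hence condition c) of
Theorem~\ref{criterion} holds, by Remark~\ref{transverse}.
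\end{enumerate}
\end{remarks}

When $Z$ is a point we have $\AF=\DF$. In that case $L$ is the local expression of the
leafwise differential on sections of the normal bundle $\nu\F$, for the Bott
connection. Denoting the corresponding leafwise cohomology by $H^*(\F;\nu\F)$, we get
the following.

\begin{corollary}
If $H^0(\F;\nu\F)$ has finite dimension and $H^1(\F;\nu\F)$ is Hausdorff, then $\DF$
is an embedded strong ILH-Lie subgroup of $\D$.
\end{corollary}

We can now put the positive and the negative results together.

\begin{theorem}\label{dichotomy}
For a type $Z$ of order one in dimension $q$, the following conditions are equivalent.
\begin{enumerate}[i)]
\item No point of $Z$ has a matrix of rank one in its isotropy Lie algebra.
\item The automorphism group of every structure of type $Z$ on a closed $q$-manifold
is a finite dimensional Lie group for the $C^\infty$-topology.
\item For every foliation of a closed manifold with a transverse structure of type
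$Z$, the group $\AF$ is an embedded strong ILH-Lie subgroup of $\D$.
\item For every one-dimensional foliation of $T^{q+1}$ with a transverse structure of
type $Z$, the group $\AF$ is locally connected.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{main} shows that i) implies iii). Applied to the foliation by points, it
shows that i) implies ii), which for $G$-structures is Ochiai's theorem. Clearly iii)
implies iv), and iv) implies i) by Theorem~\ref{rankone}.

Suppose finally that i) fails. Then some $z\in Z$ is fixed by $\exp(\R E_{j1})$, with
$j=1$ or $j=2$. Let $e_j$ be the $j$-th basis vector of $\R^q$. The constant structure
$z$ on $T^q$ is preserved by all the maps $x\mapsto x+\psi(x_1)e_j$ with $\psi$
periodic and $|\psi'|<1$. Its automorphism group is therefore not locally compact, and
ii) fails.
\end{proof}

\begin{remark}
The Lie algebras $\mathfrak{sp}(q,\R)$ for $q$ even and $\mathfrak{sl}(q,\R)$ for
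$q\geq2$ contain matrices of rank one. By Theorem~\ref{rankone}, in each of these
codimensions there are transversely symplectic, respectively transversely volume
preserving, flows on $T^{q+1}$ whose automorphism group is wild.
\end{remark}

\begin{remark}
Theorem~\ref{affine} shows that the implication from ii) to iii) can fail when the
structures are required to satisfy a differential equation. We do not know whether it
holds for all types of order $r\geq2$ on which no equation is imposed. For those we
have only the sufficient conditions of Theorem~\ref{main}, and the criterion of
Theorem~\ref{criterion} for each individual foliation. Nor do we treat Lie group
structures in which $\X_L$ has infinite codimension.
\end{remark}

\end{document}
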